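\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Sharp Lorden Inequalities for the Expected Penalty at First Passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a random walk with step $X$ and positive drift, Lorden's inequality of 1970 bounds the $p$-th moment of the overshoot over any level by $\frac{p+2}{p+1}\E[(X^+)^{p+1}]/\E[X]$. We study the optimal constant in this inequality. First, we prove that it equals one for every $p\geq1$, and that the corresponding bound holds for every convex penalty of the overshoot that vanishes at zero. Second, we obtain a sharp bound on the tail of the overshoot. It shows that the constant one fails for small $p$ and that the best constant valid for all increasing penalties is $1.2984\ldots$. Third, we give a sharp form of Mogul'skii's inequality, which covers zero drift. The proofs combine a generator identity for overshoots with a random walk form of Kendall's identity.
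\end{abstract}

\section{Introduction}

Let $S=\{S_n:n\geq0\}$ be a random walk on a probability space $(\Omega,\mathcal F,\P)$. Thus $S_0=0$ and $S_n=X_1+\dots+X_n$, where the steps are independent copies of an integrable random variable $X$. We assume throughout that $\mu:=\E[X]\geq0$ and that $X$ is not almost surely zero, so that $S$ eventually exceeds every level. We write $x^+=\max(x,0)$ and $\E[Y;A]=\E[Y\mathbf 1_A]$.

The quantity studied here is the overshoot of $S$ over a level $b\geq0$,
\begin{equation}\label{eq:overshoot}
R_b:=S_{\tau_b}-b,\qquad\text{where}\quad \tau_b:=\inf\{n\geq1:S_n>b\}.
\end{equation}
If $S$ is the accumulated net loss of an insurer with initial capital $b$, then $R_b$ is the deficit at ruin and $\E[g(R_b)]$ is an expected penalty function. The overshoot is also the error term in Wald's approximations in sequential analysis and in the elementary renewal theorem. Its law is rarely explicit, so one relies on bounds that do not depend on $b$.

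The classical bounds are due to Lorden \cite{Lorden}. For $\mu>0$ he proved that $\E[R_b]\leq\E[(X^+)^2]/\mu$ and that, for every $p>0$,
\begin{equation}\label{eq:lorden}
\sup_{b\geq0}\E[R_b^p]\leq\frac{p+2}{p+1}\,\frac{\E[(X^+)^{p+1}]}{\mu}.
\end{equation}
Let $C_p$ be the smallest constant that can replace $\frac{p+2}{p+1}$ in \eqref{eq:lorden} for all step distributions. Constant steps show that $C_p\geq1$. Hence Lorden's first inequality says that $C_1=1$, and \eqref{eq:lorden} is not sharp at $p=1$.

Carlsson and Nerman \cite{CN} gave another proof of the first moment bound. Chang \cite{Chang} derived Lorden's inequalities from stochastic orderings obtained by coupling, improved the bounds on tails and moments, and put forward conjectures on sharp moment inequalities. Mogul'skii \cite{Mogulskii} proved a version of \eqref{eq:lorden} that remains valid at $\mu=0$, with $\E[|X|^{p+2}]/\E[X^2]$ as the moment ratio and an additional absolute constant. Spouge \cite{Spouge} treated steps with differing distributions. More recently, Kalimulina and Kelbert \cite{KK} obtained the constant one for integer $p$ in standard exponential families, when the level is large or the drift is small. As far as we know, $C_p$ has not been determined for any $p\neq1$.

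We settle the problem for all higher moments by proving that
\begin{equation}\label{eq:answer}
C_p=1\qquad\text{for every }p\geq1.
\end{equation}
The result holds for a class of penalties that contains all convex ones. For non-negative steps it says that $R_b$ is smaller than the size-biased step in the increasing convex order. We then find the optimal bound on $\P(R_b>t)$ in terms of $\E[X;X>t]/\mu$. It implies that \eqref{eq:answer} does not extend to all $p>0$, and it identifies $\sup_{p>0}C_p$. We do not determine the individual values of $C_p$ for $0<p<1$. Finally, we give versions for zero drift and for L\'evy processes.

The method has parallels with two devices in the work of Loeffen, Palmowski and Surya \cite{LPS} on Parisian ruin. The first, which originates in Loeffen \cite{Loeffen}, is to extend the penalty freely across the boundary and to write its expectation as a convolution of the scale function with the generator applied to the extension. The second is to integrate the scale function against Kendall's measure $\frac zr\P(X_r\in\dd z)$. In our setting the renewal measure $U$ takes the place of the scale function. Together, analogues of the two devices express the gap in a weighted form of Lorden's inequality as the convolution of $U*U$ with an explicit function of two independent steps. The new observation (Lemma \ref{lem:key}) is that this function becomes non-negative once it is symmetrised in the two steps. The tail bound comes from the first device with a different extension.

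Section \ref{sec:prel} collects the facts on random walks that we need. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Let $H,H_1,H_2,\dots$ be independent and non-negative, with common law $F$ and $0<\E[H]<\infty$. An atom at zero is allowed. Put $L_0=0$ and $L_n=H_1+\dots+L_n$. The renewal measure $U=\sum_{n\geq0}F^{*n}$ is finite on compact sets and satisfies $U-U*F=\delta_0$. We write $U(b)=U([0,b])$. For a measure $\nu$ and a function $f$ on $[0,\infty)$ we write $\nu*f(y)=\int_{[0,y]}f(y-x)\nu(\dd x)$. The walk $L$ needs $U(b)$ steps on average to exceed $b$, so by Wald's identity its overshoot satisfies
\begin{equation}\label{eq:wald}
\E[b+R_b]=\E[H]\,U(b).
\end{equation}

Let $M(\dd x)=xF(\dd x)$. Since the steps are exchangeable, we have for $n\geq1$
\begin{equation}\label{eq:kendall}
\frac zn\,\P(L_n\in\dd z)=\E[H_n;L_n\in\dd z]=M*F^{*(n-1)}(\dd z).
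\end{equation}
The levels first exceeded at step $n$ form an interval of length $H_n$, so \eqref{eq:kendall} is the analogue for $L$ of Kendall's identity \cite{Kendall}. Summing it over $n$, first as it stands and then after multiplication by $n$, gives
\begin{equation}\label{eq:K}
K(\dd z):=\sum_{n\geq1}\frac zn\,\P(L_n\in\dd z)=U*M(\dd z),
\qquad z\,U(\dd z)=U*K(\dd z).
\end{equation}
For the second formula we used $U*U=\sum_{n\geq1}nF^{*(n-1)}$.

The walk $S$ can first exceed a level only at a strict ascending ladder epoch. Its overshoots therefore coincide with those of the walk $L$ whose step is the ladder height $H=S_{\tau_0}$. If $\mu>0$, then $\E[\tau_0]<\infty$ and $\E[H]=\mu\E[\tau_0]$. Moreover $H\leq X_{\tau_0}$, so that $Hg(H)\leq\sum_{i\leq\tau_0}X_i^+g(X_i^+)$ for any non-decreasing $g\geq0$. Wald's identity then gives
\begin{equation}\label{eq:ladder}
\frac{\E[Hg(H)]}{\E[H]}\leq\frac{\E[X^+g(X^+)]}{\mu}.
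\end{equation}
This reduction to non-negative steps is the one used in \cite{Lorden}.

Let $T=\inf\{n\geq1:S_n\leq0\}$ and $G(\dd x)=\P(-S_T\in\dd x,\,T<\infty)$. With $H=S_{\tau_0}$, the Wiener--Hopf factorisation \cite[Section XII.3]{Feller} states that for bounded measurable $f$,
\begin{equation}\label{eq:WH}
\E[f(X)]=\E[f(H)]+\int f(-x)\,G(\dd x)-\int\E[f(H-x)]\,G(\dd x).
\end{equation}
If $\mu=0$, then $G$ is a probability measure.

We will also use Chebyshev's association inequality: $\E[f_1(Y)f_2(Y)]\geq\E[f_1(Y)]\,\E[f_2(Y)]$ whenever $f_1$ and $f_2$ are non-negative and non-decreasing. Chapters XI and XII of \cite{Feller} contain further background on renewal theory and ladder variables.

\section{Main results}\label{sec:main}

A function $g:[0,\infty)\to[0,\infty)$ is called \emph{star-shaped} if $g(0)=0$ and $g(x)/x$ is non-decreasing on $(0,\infty)$. Such a function is itself non-decreasing. Every non-negative convex function vanishing at zero is star-shaped, and so is $x\mapsto x\ind{x>t}$.

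Our first result removes the factor $\frac{p+2}{p+1}$ from Lorden's inequality.

\begin{theorem}\label{thm:main}
Let $\mu>0$ and let $g$ be star-shaped. Then
\begin{equation*}
\sup_{b\geq0}\E[g(R_b)]\leq\frac{\E[X^+g(X^+)]}{\mu},
\end{equation*}
with equality when $X$ is constant. In particular, $C_p=1$ for all $p\geq1$.
\end{theorem}

Suppose that $X\geq0$, and let $X^*$ have the size-biased law $x\P(X\in\dd x)/\mu$. Taking $g=\varphi-\varphi(0)$ shows that $\E[\varphi(R_b)]\leq\E[\varphi(X^*)]$ for every non-decreasing convex $\varphi$. For example, $\E[\e^{\theta R_b}]\leq\E[X\e^{\theta X}]/\mu$ for all $\theta,b\geq0$.

The comparison with $X^*$ does not hold in the usual stochastic order. The next theorem shows exactly how far it can fail.

\begin{theorem}\label{thm:tail}
Let $\mu>0$ and $t>0$, and suppose that $\beta:=\E[X;X>t]/\mu<1$. Then
\begin{equation*}
\sup_{b\geq0}\P(R_b>t)\leq1-\exp\Big(-\frac{\beta}{1-\beta}\Big).
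\end{equation*}
For each $t>0$ and $\beta\in(0,1)$ the bound is best possible, even among walks with positive steps.
\end{theorem}

This is a counterpart, for intervals and arbitrary steps, of Bloomfield's exponential lower bound for renewal sequences and $p$-functions \cite{Bloomfield}. It yields the optimal constant for the class of all increasing penalties, which is
\begin{equation*}
\kappa:=\max_{m>0}\frac{(1+m)(1-\e^{-m})}{m}=1.2984\ldots.
\end{equation*}
The maximum is attained at the positive root of $\e^m=1+m+m^2$.

\begin{cor}\label{cor:increasing}
Let $\mu>0$ and let $g:[0,\infty)\to[0,\infty)$ be non-decreasing. Then
\begin{equation*}
\sup_{b\geq0}\E[g(R_b)]\leq\kappa\,\frac{\E[X^+g(X^+)]}{\mu}.
\end{equation*}
Moreover, for all $p,m>0$,
\begin{equation}\label{eq:Cp}
(1+m)\int_0^1\e^{-mx}x^p\,\dd x\leq C_p\leq\kappa.
\end{equation}
Consequently $\sup_{p>0}C_p=\lim_{p\downarrow0}C_p=\kappa$.
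\end{cor}

By comparison, the constant in \eqref{eq:lorden} tends to $2$ as $p\downarrow0$.

Bounds with $\mu$ in the denominator are of little use when the drift is small. We therefore also give a sharp form of Mogul'skii's inequality. When $\mu=0$, we write $\widehat R_a$ for the overshoot of $-S$ over the level $a\geq0$.

\begin{theorem}\label{thm:zero}
Let $\mu\geq0$ and $\E[X^2]<\infty$, and let $g$ be star-shaped. Then
\begin{equation}\label{eq:mog1}
\sup_{b\geq0}\E[g(R_b)]\leq2\,\frac{\E[X^2g(|X|)]}{\E[X^2]}.
\end{equation}
No smaller constant is valid for all the penalties $g(x)=x^p$, $p\geq1$. If $\mu=0$, then
\begin{equation}\label{eq:mog2}
\sup_{b\geq0}\E[g(R_b)]+\sup_{a\geq0}\E[g(\widehat R_a)]\leq2\,\frac{\E[X^2g(|X|)]}{\E[X^2]},
\end{equation}
and for every $g$ the simple symmetric random walk gives equality in \eqref{eq:mog2}.
\end{theorem}

For symmetric steps and $p\geq1$, \eqref{eq:mog2} becomes the sharp inequality $\E[R_b^p]\leq\E[|X|^{p+2}]/\E[X^2]$.

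We close this section with the continuous-time versions of Theorem \ref{thm:main} and of \eqref{eq:mog1}. When ruin is certain, they bound the expected penalty at ruin of a L\'evy insurance risk process $b-Y$ uniformly in the initial capital $b$.

\begin{cor}\label{cor:levy}
Let $Y$ be an integrable L\'evy process started at zero, with L\'evy measure $\Pi$. For $b\geq0$ let $T_b=\inf\{t\geq0:Y_t>b\}$, and let $g$ be continuous and star-shaped.
\begin{itemize}
\item[(i)] If $\E[Y_1]>0$, then
\[
\E[g(Y_{T_b}-b)]\leq\frac1{\E[Y_1]}\int_{(0,\infty)}xg(x)\,\Pi(\dd x).
\]
\item[(ii)] If $\E[Y_1]\geq0$ and $0<\operatorname{Var}(Y_1)<\infty$, then
\[
\E[g(Y_{T_b}-b)]\leq\frac2{\operatorname{Var}(Y_1)}\int_{\mathbb R}x^2g(|x|)\,\Pi(\dd x).
\]
\end{itemize}
\end{cor}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We deduce Theorem \ref{thm:main} from a stronger statement about the walk $L$ of Section \ref{sec:prel}, in which the penalty is weighted by the position $b+R_b$ at first passage. For $y\geq0$ and $0\leq x'\leq x$, define
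\begin{equation}\label{eq:Gamma}
\Gamma_y(x,x')=
\begin{cases}
x\big(g(x)-g(x-y)\big)+x'\big(g(x')-g(x'-y)\big), & y<x',\\[2pt]
x'g(x')+(x-x')\,g(x+x'-y)-x\,g(x-y), & x'\leq y<x,\\[2pt]
0, & x\leq y.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:identity}
Let $H\geq0$ with $0<\E[H]<\infty$, let $H'$ be an independent copy of $H$, and let $R_b$ be the overshoot of $L$. Let $g$ be star-shaped with $\E[Hg(H)]<\infty$. Then for $b\geq0$,
\begin{equation}\label{eq:identity}
U(b)\,\E[Hg(H)]-\E[(b+R_b)\,g(R_b)]=U*U*c\,(b),
\end{equation}
where
\begin{equation*}
c(y):=\tfrac12\,\E\big[\Gamma_y(H\vee H',H\wedge H')\big]\geq0,\qquad y\geq0.
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the setting of Theorem \ref{thm:identity}, we apply in turn \eqref{eq:wald}, the association inequality and \eqref{eq:identity} to get
\[
\E[H]\,U(b)\,\E[g(R_b)]=\E[b+R_b]\,\E[g(R_b)]\leq\E[(b+R_b)g(R_b)]\leq U(b)\,\E[Hg(H)].
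\]
Since $1\leq U(b)<\infty$, it follows that
\begin{equation}\label{eq:renewalbound}
\E[g(R_b)]\leq\frac{\E[Hg(H)]}{\E[H]},\qquad b\geq0.
\end{equation}
This is trivially true also when $\E[Hg(H)]=\infty$. Taking for $H$ the ladder height of $S$ and using \eqref{eq:ladder} proves the inequality. If $X\equiv\mu$, then $R_0=\mu$ and both sides equal $g(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:identity}}

The distance $b-L_n$ to the level is a Markov chain with generator
\[
\mathcal Av(y)=\E[v(y-H)]-v(y).
\]
We need two lemmas. The first is Dynkin's formula, written as the discrete-time analogue of the overshoot identity in \cite{Loeffen,LPS}. The values of $v$ on $(-\infty,0)$ specify the penalty, and its values on $[0,\infty)$ are an extension that we are free to choose.

\begin{lemma}\label{lem:overshoot}
For every bounded measurable $v:\mathbb R\to\mathbb R$ and $b\geq0$,
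\begin{equation}\label{eq:dynkin}
\E[v(-R_b)]=v(b)+U*(\mathcal Av)(b).
\end{equation}
For every measurable $f:(0,\infty)\to[0,\infty)$ and $b\geq0$,
\begin{equation}\label{eq:zeroext}
\E[f(R_b)]=U*z_f(b),\qquad\text{where}\quad z_f(y)=\E[f(H-y);H>y].
\end{equation}
\end{lemma}

\begin{proof}
Since $L$ is non-decreasing, it has not passed $b$ by time $n$ exactly when $L_n\leq b$. Hence
\[
v(-R_b)-v(b)=\sum_{n\geq0}\ind{L_n\leq b}\big(v(b-L_n-H_{n+1})-v(b-L_n)\big).
\]
As $v$ is bounded and $U(b)<\infty$, we may take expectations term by term, which gives \eqref{eq:dynkin}. For bounded $f$, formula \eqref{eq:zeroext} is the case $v(y)=f(-y)\ind{y<0}$. The general case follows by monotone convergence.
\end{proof}

The second lemma contains the main new step. From here on we set $g=0$ on $(-\infty,0)$.

\begin{lemma}\label{lem:key}
Let $g$ be star-shaped. For $x,x',y\geq0$ put
\begin{equation}\label{eq:k}
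k_y(x,x')=xg(x)\ind{x'>y}-xg(x-y)+(x-x')\,g(x+x'-y)\ind{x'\leq y}.
\end{equation}
Then for $x'\leq x$,
\[
k_y(x,x')+k_y(x',x)=\Gamma_y(x,x')\geq0.
\]
\end{lemma}

\begin{proof}
If $x\leq y$, then only the last term of \eqref{eq:k} survives in $k_y(x,x')$ and in $k_y(x',x)$. These two terms cancel.

If $y<x'$, then the last term is absent from both, and the sum is the first line of \eqref{eq:Gamma}. It is non-negative because $g$ is non-decreasing.

Now let $x'\leq y<x$. Then
\[
k_y(x,x')=(x-x')g(x+x'-y)-xg(x-y),\qquad k_y(x',x)=x'g(x'),
\]
and the sum is the second line of \eqref{eq:Gamma}. Put $w=x-y>0$. Since $g$ is star-shaped, $g(w+x')\geq(w+x')g(w)/w$. Therefore
\[
k_y(x,x')\geq\frac{g(w)}{w}\big((x-x')(w+x')-xw\big)=\frac{g(w)}{w}\,x'(y-x')\geq0.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
For $y\geq0$ let
\[
z(y)=\E[g(H-y)],\qquad \zeta(y)=\E[Hg(H-y)],\qquad h(y)=\zeta(0)-\zeta(y).
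\]
These functions are bounded, because $g$ is non-decreasing and $\E[g(H)]\leq g(1)+\E[Hg(H)]<\infty$. All the convolutions below therefore converge absolutely and may be rearranged.

By \eqref{eq:zeroext} we have $\E[g(R_b)]=\int_{[0,b]}z(b-x)\,U(\dd x)$. We multiply by $b=x+(b-x)$ and use the second formula in \eqref{eq:K}. This gives
\[
b\,\E[g(R_b)]=U*K*z(b)+U*z_1(b),\qquad\text{where}\quad z_1(y)=y\,z(y).
\]
Applying \eqref{eq:zeroext} to $f(x)=xg(x)$ gives
\[
\E[R_b\,g(R_b)]=U*z_2(b),\qquad\text{where}\quad z_2(y)=\E[(H-y)g(H-y)].
\]
We add these two equations. Since $z_1+z_2=\zeta$ and $K=U*M$, we obtain
\[
\E[(b+R_b)g(R_b)]=U*U*M*z(b)+U*\zeta(b).
\]
The left hand side of \eqref{eq:identity} is thus $U*h(b)-U*U*M*z(b)$. From $U-U*F=\delta_0$ we have $h=U*(h-F*h)$, and so
\begin{equation}\label{eq:gap}
U(b)\E[Hg(H)]-\E[(b+R_b)g(R_b)]=U*U*\big(h-F*h-M*z\big)(b).
\end{equation}

It remains to identify the function in brackets. Its three terms are
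\begin{align*}
h(y)&=\E\big[H\big(g(H)-g(H-y)\big)\big],\\
F*h(y)&=\E\big[H\big(g(H)-g(H+H'-y)\big);\,H'\leq y\big],\\
M*z(y)&=\E\big[H'g(H+H'-y);\,H'\leq y\big].
\end{align*}
Comparing with \eqref{eq:k}, we find that
\[
h(y)-F*h(y)-M*z(y)=\E[k_y(H,H')]=\tfrac12\,\E\big[k_y(H,H')+k_y(H',H)\big].
\]
By Lemma \ref{lem:key} the right hand side equals $c(y)$ and is non-negative. Together with \eqref{eq:gap}, this proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tail}}\label{sec:prooftail}

Let $H$ be the ladder height of $S$. By \eqref{eq:ladder} with $g(x)=\ind{x>t}$, we have $\E[H;H>t]\leq\beta\,\E[H]$. Hence $d:=\E[H;H\leq t]$ is positive and
\begin{equation}\label{eq:odds}
\frac{\E[H;H>t]}{d}\leq\frac{\beta}{1-\beta}.
\end{equation}
Define the non-increasing function $\lambda(s)=\P(H>t+s^+)/d$ for $s\geq-t$. It satisfies
\begin{equation}\label{eq:totalrate}
\int_{-t}^\infty\lambda(s)\,\dd s=\frac{t\,\P(H>t)+\E[(H-t)^+]}{d}=\frac{\E[H;H>t]}{d}.
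\end{equation}
We apply Lemma \ref{lem:overshoot} to
\[
v(y)=\begin{cases}
\exp\Big(-\displaystyle\int_{-t}^y\lambda(s)\,\dd s\Big), & y\geq-t,\\[6pt]
0, & y<-t.
\end{cases}
\]

Fix $y\geq0$. If $H\leq t$, then $y-H\geq-t$, and the monotonicity of $\lambda$ gives
\[
v(y-H)\geq v(y)\,\e^{H\lambda(y)}\geq v(y)\big(1+H\lambda(y)\big).
\]
If $t<H\leq y+t$, then $v(y-H)\geq v(y)$. If $H>y+t$, then $v(y-H)=0$. Combining the three cases,
\[
\mathcal Av(y)\geq v(y)\big(d\,\lambda(y)-\P(H>y+t)\big)=0.
\]
Since $v(-R_b)\leq\ind{R_b\leq t}$, it follows from \eqref{eq:dynkin}, \eqref{eq:totalrate} and \eqref{eq:odds} that
\[
\P(R_b\leq t)\geq\E[v(-R_b)]\geq v(b)\geq\exp\Big(-\frac\beta{1-\beta}\Big).
\]

To see that the bound is best possible, we may take $t=1$ by scaling. Let $m=\beta/(1-\beta)$, let $n\geq2$ be an integer, and consider
\begin{equation}\label{eq:example}
\P(X=1)=\frac n{n+m},\qquad\P(X=n)=\frac m{n+m},\qquad b=n-2.
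\end{equation}
Then $\E[X;X>1]/\mu=m/(1+m)=\beta$. If the first step of size $n$ is preceded by exactly $j\leq n-2$ steps of size one, then $R_b=j+2$. Hence
\begin{equation}\label{eq:examplelaw}
\P(R_b=j+2)\geq\frac m{n+m}\Big(\frac n{n+m}\Big)^j,\qquad 0\leq j\leq n-2.
\end{equation}
Summing over $j$ gives $\P(R_b>1)\geq1-(1+m/n)^{-(n-1)}$, which tends to $1-\e^{-m}$ as $n\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:zero}}

In view of \eqref{eq:renewalbound}, we need a replacement for \eqref{eq:ladder} that does not involve $\mu$. We follow the classical route of bounding ladder moments through the Wiener--Hopf factorisation; compare \cite{Mogulskii}. Let $H=S_{\tau_0}$ and
\[
q=\P(T=\infty),\qquad \nu=\int x\,G(\dd x),\qquad \nu_g=\int xg(x)\,G(\dd x).
\]
We use the convention $0\cdot\infty=0$. For a bounded even function $f$, identity \eqref{eq:WH} can be written as
\begin{equation}\label{eq:WH2}
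\E[f(X)]=q\,\E[f(H)]+\int\E[D_f(H,x')]\,G(\dd x'),
\end{equation}
where $D_f(x,x')=f(x)+f(x')-f(x-x')$. The function $D_f$ is symmetric, so in the pointwise estimates below we assume that $0\leq x'\leq x$.

First take $f(x)=x^2\wedge n^2$. If $x\leq n$, then $D_f(x,x')=2xx'$. If $x'\leq n<x$, then $D_f(x,x')\leq n^2+x'^2-(n-x')^2=2nx'$. If $n<x'$, then $D_f(x,x')\leq2n^2$. In each case $D_f(x,x')\leq2xx'$. Letting $n\to\infty$ in \eqref{eq:WH2} gives
\begin{equation}\label{eq:upper}
\E[X^2]\leq q\,\E[H^2]+2\nu\,\E[H].
\end{equation}

Next take $f(x)=x^2g(|x|)$, where for the moment $g$ is any non-negative non-decreasing function. Since $g(x-x')\leq g(x)$,
\begin{align*}
D_f(x,x')&\geq(2xx'-x'^2)\,g(x)+x'^2g(x')\\
&=xx'\big(g(x)+g(x')\big)+x'(x-x')\big(g(x)-g(x')\big)\\
&\geq xx'\big(g(x)+g(x')\big).
\end{align*}
The function $f\wedge n$ is non-negative and non-decreasing on $[0,\infty)$, so $D_{f\wedge n}\geq0$. Applying \eqref{eq:WH2} to $f\wedge n$ and using Fatou's lemma, we get
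\begin{equation}\label{eq:lower}
\E[X^2g(|X|)]\geq q\,\E[H^2g(H)]+\nu\,\E[Hg(H)]+\nu_g\,\E[H].
\end{equation}
The choice $g\equiv1$ shows that \eqref{eq:upper} is an equality. If $\P(X<0)>0$, then $\nu>0$, and otherwise $q=\P(X>0)>0$. In either case $\E[H]<\infty$. As $\E[H]>0$, we also have $\nu<\infty$.

Now let $g$ be star-shaped and put $\gamma=\E[Hg(H)]/\E[H]$. The association inequality under the size-biased law of $H$ gives $\E[H^2g(H)]\geq\gamma\,\E[H^2]$. By \eqref{eq:lower} and \eqref{eq:upper},
\[
\E[X^2g(|X|)]\geq\gamma\big(q\,\E[H^2]+\nu\,\E[H]\big)\geq\frac\gamma2\,\E[X^2].
\]
Together with \eqref{eq:renewalbound}, this proves \eqref{eq:mog1}.

If $\mu=0$, then $q=0$ and $\E[X^2]=2\nu\,\E[H]$, so \eqref{eq:lower} becomes
\[
\gamma+\frac{\nu_g}{\nu}\leq2\,\frac{\E[X^2g(|X|)]}{\E[X^2]}.
\]
The first passage of $S$ below $-a$ occurs at a weak descending ladder epoch. Hence $\widehat R_a$ is the overshoot of a walk with step distribution $G$, and \eqref{eq:renewalbound} gives $\E[g(\widehat R_a)]\leq\nu_g/\nu$. This proves \eqref{eq:mog2}. For the simple symmetric random walk we have $R_0=\widehat R_0=1$, and both sides of \eqref{eq:mog2} equal $2g(1)$.

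It remains to show that the constant in \eqref{eq:mog1} is optimal. For small $\varepsilon,\delta>0$ let
\[
\P(X=1+\delta)=\varepsilon,\qquad\P(X=-1)=\frac{1+\varepsilon\delta}2,\qquad\P(X=1)=\frac{1-\varepsilon\delta}2-\varepsilon.
\]
Then $\mu=0$, and $\P(R_0=1+\delta)\geq\varepsilon V$, where $V=\sum_{n\geq0}\P(\tau_0>n,\,S_n=0)$. Since $\E[X^2]\geq1$,
\[
\liminf_{p\to\infty}\frac{\E[R_0^p]\,\E[X^2]}{\E[|X|^{p+2}]}\geq\frac{V}{(1+\delta)^2}.
\]
As $\varepsilon\downarrow0$, each term of $V$ converges to its value for the simple symmetric random walk. For that walk the sum equals $2$, because each visit to zero before $\tau_0$ is the last one with probability $\frac12$. By Fatou's lemma $\liminf_{\varepsilon\downarrow0}V\geq2$. Letting $\delta\downarrow0$ completes the proof.\qed

\subsection{Proof of Corollaries \ref{cor:increasing} and \ref{cor:levy}}

\begin{proof}[Proof of Corollary \ref{cor:increasing}]
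By the definition of $\kappa$ we have $1-\e^{-m}\leq\kappa m/(1+m)$ for $m\geq0$. With $m=\beta/(1-\beta)$, Theorem \ref{thm:tail} gives
\[
\P(R_b>t)\leq\kappa\,\frac{\E[X^+;X^+>t]}{\mu}.
\]
When $\beta\geq1$, and in particular when $t=0$, this inequality is trivial. Taking limits from the left shows that it remains true for $t>0$ with $\geq t$ in place of $>t$ on both sides, and for $t=0$ that version is again trivial. Each non-empty set $\{g>s\}$ is of the form $(t,\infty)$ or $[t,\infty)$. Hence
\[
\E[g(R_b)]=\int_0^\infty\P(g(R_b)>s)\,\dd s\leq\frac\kappa\mu\int_0^\infty\E[X^+;g(X^+)>s]\,\dd s=\frac\kappa\mu\,\E[X^+g(X^+)].
\]
In particular $C_p\leq\kappa$.

For the lower bound in \eqref{eq:Cp} we return to example \eqref{eq:example}. By \eqref{eq:examplelaw} and the convergence of Riemann sums,
\[
\liminf_{n\to\infty}\frac{\E[R_b^p]}{n^p}\geq\int_0^1m\,\e^{-mx}x^p\,\dd x.
\]
On the other hand,
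\[
\frac{\E[X^{p+1}]}{n^p\mu}=\frac{n^{-p}+m}{1+m}\longrightarrow\frac m{1+m}.
\]
Dividing gives \eqref{eq:Cp}. As $p\downarrow0$, the left hand side of \eqref{eq:Cp} tends to $(1+m)(1-\e^{-m})/m$, which equals $\kappa$ for the maximising $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levy}]
We may assume that $g\not\equiv0$ and that the integral in the asserted bound is finite. Let $w(x)=(1+x^+)^2$ in case (i) and $w(x)=(1+|x|)^3$ in case (ii). Then $w(x+y)\leq w(x)w(y)$. Since $g$ grows at least linearly at infinity, $I:=\int_{|x|>1}w\,\dd\Pi$ is finite.

For $k\geq1$ put
\[
g_k(x)=\min\big(g(x),kx\big)\,\min\big(1,(kx-1)^+\big).
\]
These functions are continuous and star-shaped, vanish near zero, and increase to $g$. By monotone convergence it suffices to treat $g_k$. Let $f(x)=x^+g_k(x^+)$ in case (i) and $f(x)=x^2g_k(|x|)$ in case (ii), so that $f\leq kw$. We first check that
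\begin{equation}\label{eq:smalltime}
\limsup_{t\downarrow0}\frac1t\,\E[f(Y_t)]\leq\int f\,\dd\Pi.
\end{equation}

Let $Z$ be obtained from $Y$ by removing the jumps of modulus greater than one. Conditioning on the number of removed jumps up to time $t$ gives
\[
\E[f(Y_t)]\leq\E[f(Z_t)]+t\int_{|x|>1}\E[f(Z_t+x)]\,\Pi(\dd x)+k\,\E[w(Z_t)]\sum_{j\geq2}\frac{(tI)^j}{j!}.
\]
As $Z$ has bounded jumps, $\E[Z_t^4]=O(t)$ as $t\downarrow0$. The last term is therefore $O(t^2)$, and by dominated convergence the integral in the second term tends to $\int_{|x|>1}f\,\dd\Pi$. By \cite[Corollary 8.9]{Sato}, we have $t^{-1}\E[\phi(Z_t)]\to\int_{|x|\leq1}\phi\,\dd\Pi$ for every bounded continuous $\phi$ vanishing near zero. This limit extends to $\phi=f$, because $f(x)=o(x^4)$ at infinity and $t^{-1}\E[Z_t^4]$ stays bounded. This proves \eqref{eq:smalltime}.

Finally, observe $Y$ at the multiples of $t=2^{-n}$. This gives a random walk with step $Y_t$, where $\E[Y_t]=t\,\E[Y_1]$ and, in case (ii), $\E[Y_t^2]\geq t\operatorname{Var}(Y_1)$. By the right-continuity of $Y$, the first observation time at which $Y$ exceeds $b$ decreases to $T_b$ as $n\to\infty$, and the corresponding overshoot converges almost surely to $Y_{T_b}-b$. Apply Theorem \ref{thm:main} in case (i), and \eqref{eq:mog1} in case (ii), to this walk with the penalty $g_k$. The result then follows from Fatou's lemma and \eqref{eq:smalltime}.
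\end{proof}

\end{document}
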